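# A Büchi-Elgot-Trakhtenbrot Theorem for Higher-Dimensional Automata of Unbounded Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies higher-dimensional automata (HDAs) with finitely many states and transitions but no bound on their dimension. We call such an automaton *finite-state* if its higher cells only record which transitions may run together. The language of a finite-state HDA is a set of interval pomsets which may have unbounded width. We introduce *past-width*, a measure which counts concurrent events only up to equality of their pasts. We prove that a set of interval pomsets is the language of a finite-state HDA if and only if it is definable in monadic second-order logic with modular counting, closed under subsumption, and of bounded past-width. Both translations are effective, and language inclusion is decidable. Inclusion becomes undecidable when a cell is determined only by the transitions at its two extreme corners taken together.

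## 1. Introduction

A logic that matches a class of automata lets one state properties as formulas and check them on automata. The model for such results is the theorem of Büchi, Elgot and Trakhtenbrot [6, 9, 24], which identifies finite automata with monadic second-order logic (MSO) on words. For concurrent systems, words give way to *pomsets* (labelled partial orders). The theorem has counterparts for Mazurkiewicz traces [23, 25], series-parallel pomsets [4], step transition systems [13, 18] and message sequence charts [15].

*Higher-dimensional automata* (HDAs) [16, 21] extend automata by cells, where a cell of dimension $n$ stands for $n$ events running at once. Their executions are interval pomsets. Their languages are closed under *subsumption*, that is, under making concurrent events sequential [11, 12]. Amrane, Bazille, Clement, Fahrenberg, Fortin and Ziemiański [1] proved that the languages of finite HDAs are exactly the subsumption-closed MSO-definable languages of *bounded width*. Later work on first-order logic [7, 10] keeps the width bound.

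This bound excludes very simple systems. A resource shared by one writer or any number of readers needs one state and two transitions, yet its HDA has cells of every dimension. The same happens in bounded Petri nets with read arcs. We call an HDA *finite-state* if it has finitely many states and transitions and each cell is given by a multiset of transitions leaving a common state.

The method of [1] encodes every pomset of a language as a word and returns to HDAs through a Kleene theorem. Neither step is available here. A single state suffices to accept all interval pomsets, over which MSO is undecidable, and the Kleene theorem of [12] only covers finite dimension.

```
a  [--]
a  [---------]
a  [----------------]
a  [-----------------------]
b       [----] [----] [----]
```

*Figure 1. Activity intervals of a staircase pomset. The $a$-events are pairwise concurrent. They have different futures but the same past.*

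The way around this is to look at the executions which are maximal for subsumption. We show that in these, only boundedly many different pasts occur among concurrent events. We call this number the *past-width*. The number of different futures need not be bounded: Figure 1 shows one of an infinite family of maximal executions of a single finite-state HDA.

Our main result, Theorem 5.8, is that this condition is exactly what must replace bounded width. A set of interval pomsets is the language of a finite-state HDA if and only if it is closed under subsumption, of bounded past-width, and definable in MSO with modular counting (CMSO).

For the direction from logic to automata, we encode pomsets of bounded past-width by words called *scripts*. Closure under subsumption becomes an inequality in the minimal automaton of a language of scripts. We use this inequality to build an HDA directly on the states of that automaton.

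As consequences, language inclusion is decidable for finite-state HDAs, and so is model checking against subsumption-closed CMSO specifications. For finite HDAs, inclusion was decided in [2]. We also show that the result is close to the limit of decidability. In a finite-state HDA a cell is determined by the transitions leaving its lower corner. If it is only determined by these together with the transitions entering its upper corner, inclusion is undecidable.

The closest earlier results are those of [1], and of Kuske and Morin [18] and Fanchon and Morin [13] for step transition systems. All of them assume bounded width. Bedon [4] treats unbounded parallelism for series-parallel pomsets, and Basold, Baronner and Hablicsek [3] study infinite HDAs for process replication. To our knowledge, no logical characterisation was known for a class of HDAs of unbounded dimension.

Several of our tools are borrowed. The presentation of cells by residuals follows Stark [22], CMSO is due to Courcelle [8], and the use of ordered automata goes back to Pin [20]. Bouajjani, Emmi, Enea and Hamza [5] bound the total number of different pasts in a concurrent history, and past-width is a local version of their parameter. Section 6 makes a property monotone by accepting all defective encodings, in the manner of Kuperberg [17]. Its reduction from Post's problem resembles that of [19].

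Section 2 defines interval pomsets and past-width, and Section 3 encodes pomsets by scripts. Section 4 introduces finite-state HDAs and bounds the past-width of their languages. Section 5 contains the translations to and from logic and the main theorem. Section 6 proves the undecidability result.

## 2. Interval Pomsets and Past-Width

In this section we recall interval pomsets and subsumption and define past-width. Throughout, $\Sigma$ is a finite alphabet. Unlike in [1], our pomsets have no interfaces and no event order; see [26] on the role of the latter.

### 2.1. Schedules and subsumption

A *pomset* is a finite set of *events* with a strict partial order $<$ and a labelling $\lambda$ in $\Sigma$, considered up to isomorphism.

**Definition 2.1.** A *schedule* for a finite labelled set is a word which contains, for each element $x$, one *start* $x^+$ and, later, one *termination* $x^-$. Between these two letters, $x$ is *running*. The pomset of the schedule is given by $x<y$ iff $x^-$ precedes $y^+$. A pomset is *interval* if it has a schedule.

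A pomset is interval iff it contains no induced copy of two disjoint two-element chains [14], which is a first-order condition. From now on, all pomsets are interval.

We write $P\sqsubseteq Q$, and say that $Q$ *subsumes* $P$, if up to isomorphism $P$ and $Q$ have the same events and labels and ${<_Q}\subseteq{<_P}$. For a set $L$ of pomsets, let
$$L{\downarrow}=\{P\mid P\sqsubseteq Q\text{ for some }Q\in L\}.$$
A *language* is a set with $L=L{\downarrow}$. *Maximal* always refers to $\sqsubseteq$. Every member of a language is subsumed by a maximal member.

The next lemma is the description of subsumptions from [1, Section 4], adapted to our setting.

**Lemma 2.2.** Let $P\sqsubseteq Q$, let $\sigma$ be a schedule of $P$, and let $\tau$ be a schedule of $Q$. Then $\tau$ can be turned into $\sigma$ by exchanges of adjacent letters of the forms
$$x^+y^+\to y^+x^+,\qquad x^-y^-\to y^-x^-,\qquad y^+x^-\to x^-y^+\qquad(x\ne y).$$
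The first two preserve the pomset, and the third adds the single pair $x<y$.

*Proof.* As long as the current word differs from $\sigma$, exchange two adjacent letters which occur in the opposite order in $\sigma$. No pair is exchanged twice, so each pair is found in the order it had in $\tau$. The pair is not $x^+x^-$, since $\sigma$ is a schedule. It is not $x^-y^+$ either: this order in $\tau$ means $x<_Qy$, hence $x<_Py$, so $x^-$ precedes $y^+$ in $\sigma$ too. ∎

### 2.2. Past-width

The *past* of an event $x$ is $\{y\mid y<x\}$, and its *future* is $\{y\mid x<y\}$.

**Definition 2.3.** The *past-width* $\mathrm{pw}(P)$ is the largest number of different pasts among the events of an antichain of $P$. For a language $L$, let $L_{[k]}=\{P\in L\mid \mathrm{pw}(P)\le k\}$. We say that $L$ has *bounded past-width* if $L=L_{[k]}{\downarrow}$ for some $k$.

Equivalently, the maximal members of $L$ have past-width at most $k$. Past-width is at most the width, the largest size of an antichain. The language of all pomsets has bounded past-width, since its maximal members are antichains.

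We will use the following family of languages as a running example and again in Section 6. Fix a letter $b$. A pomset is *framed* if its $b$-events form a chain, and its other events are then called *clients*. The *exit* of a client is the number of $b$-events above it. The *profile* of the pomset is $(m_0,m_1,\dots)$, where $m_j$ is the number of clients with exit $j$.

A framed pomset with $\ell$ clients is *tight* if its exits are $0,1,\dots,\ell-1$. Its *exit word* then lists the labels of the clients by decreasing exit. It is *slack* if its profile is lexicographically smaller than that of a tight pomset with $\ell$ clients. For a set $R$ of words, let $\mathrm{Exit}(R)$ consist of the slack pomsets and of the tight pomsets whose exit word is in $R$.

**Lemma 2.4.** Let $P\sqsubseteq Q$ with $Q$ tight or slack. Then either $P$ is slack or every client has the same exit in $P$ and $Q$. Moreover, $\mathrm{Exit}(R)$ is a language whose maximal members have past-width at most $2$.

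*Proof.* The pomset $P$ is framed, and exits can only grow from $Q$ to $P$. If some exit changes, let $j$ be the least exit in $Q$ of a client whose exit changes. The two profiles agree below $j$, and $m_j$ is smaller in $P$. Hence $P$ is slack. This also shows that $\mathrm{Exit}(R)$ is a language.

Moving all starts of clients to the front of a schedule preserves the exits and the chain of $b$-events. In a maximal member, therefore, all clients have empty past. An antichain contains at most one $b$-event, so it has at most two pasts. ∎

**Example 2.5.** The *staircase* $S_\ell$ is the tight pomset with $\ell-1$ events labelled $b$ and $\ell$ clients, each labelled $a$ and with empty past. Figure 1 shows $S_4$. By Lemma 2.4, $S_\ell$ is maximal in $\mathrm{Exit}(a^*)$. Its clients form an antichain with $\ell$ different futures. Reversing the order in all members of $\mathrm{Exit}(a^*)$ thus gives a language of unbounded past-width.

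## 3. Scripts

We now represent pomsets of past-width at most $k$ by words over a finite alphabet. A single letter starts a whole group of events, which are then terminated one at a time.

Let $k\ge1$. The alphabet $\Gamma_k$ consists of the *openings* $o_1,\dots,o_k$ and the *event letters* $(i,a)$ with $1\le i\le k$ and $a\in\Sigma$. We call $i$ the *slot* of $o_i$ and of $(i,a)$.

**Definition 3.1.** A *script* is a word $w\in\Gamma_k^*$. The events of its pomset $[\![w]\!]$ are the positions of $w$ which carry event letters.

- A position $x$ carrying $(i,a)$ has label $a$.
- Its *origin* is the last position before $x$ which carries $o_i$, or $0$ if there is none.
- We put $x<y$ iff $x$ precedes the origin of $y$.

The script is *tidy* if no origin is $0$ and every opening is the origin of some event.

Starting each event at its origin and terminating it at its own position gives a schedule, so $[\![w]\!]$ is interval. For example, the pomset of Figure 1 has the tidy script
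$$o_1\,(1,a)\;o_2\,(2,b)(1,a)\;o_2\,(2,b)(1,a)\;o_2\,(2,b)(1,a).$$

**Lemma 3.2.** Every $w\in\Gamma_k^*$ satisfies $\mathrm{pw}([\![w]\!])\le k$. Every pomset of past-width at most $k$ has a tidy script in $\Gamma_k^*$.

*Proof.* Two events with the same slot and different origins are comparable. An antichain therefore has at most $k$ origins, and the origin of an event determines its past.

Conversely, cut a schedule of $P$ into maximal blocks of starts and of terminations. Two events have the same past iff they start in the same block. From left to right, give each block of starts, and its events, a slot which is not used by any event running when the block begins. These running events form an antichain together with an event of the block. They thus come from at most $k-1$ earlier blocks, and a slot is available.

Replace each block of starts by the opening of its slot, and each $x^-$ by the slot and label of $x$. No slot is reopened while one of its events runs. The result is therefore a tidy script of $P$. ∎

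For a set $L$ of pomsets, let $W_k(L)=\{w\in\Gamma_k^*\mid [\![w]\!]\in L\}$.

**Lemma 3.3.** Let $L$ be a language and $W=W_k(L)$. For all scripts $u,v$ and event letters $c,c'$:

1. $ucc'v\in W$ iff $uc'cv\in W$;
2. if the slot of $c$ is not $j$ and $u\,o_jc\,v\in W$, then $u\,c\,o_j\,v\in W$.

*Proof.* In both cases, every event keeps its origin. The first exchange does not change the order. The second only puts the event $c$ below the events whose origin is the displayed $o_j$, so that $[\![uco_jv]\!]\sqsubseteq[\![uo_jcv]\!]$. ∎

## 4. Finite-State Higher-Dimensional Automata

In this section we define our automata and prove that their languages have bounded past-width. Multisets are finite and written additively, and $U(e)$ is the multiplicity of $e$ in $U$.

### 4.1. Automata and their languages

**Definition 4.1.** A *finite-state HDA* $X$ consists of the following:

- a finite directed multigraph with *states* $V$ and *transitions* $E$, where $\mathrm{tgt}(e)$ is the target of $e$ and $E_q$ is the set of transitions leaving $q$;
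- a labelling $\lambda:E\to\Sigma$, and sets $\bot,\top\subseteq V$ of start and accept states;
- for each $q\in V$, a set $D_q$ of multisets over $E_q$ which is closed under sub-multisets and contains all those of size at most one;
- whenever $e+f\in D_q$, a *residual* $f/e\in E_{\mathrm{tgt}(e)}$ with $\lambda(f/e)=\lambda(f)$.

Writing $U/e$ for the multiset of residuals of the members of $U$, we require:

- **(H1)** if $e+U\in D_q$, then $U/e\in D_{\mathrm{tgt}(e)}$;
- **(H2)** if $e+f\in D_q$, then $\mathrm{tgt}(f/e)=\mathrm{tgt}(e/f)$;
- **(H3)** if $e+f+g\in D_q$, then $(g/e)/(f/e)=(g/f)/(e/f)$.

The set $D_q$ says which transitions may run together at $q$. The residual $f/e$ is the transition that remains of $f$ once $e$ has terminated.

**Remark 4.2.** These data present an HDA in the sense of [1]. Its cells are the pairs of a state $q$ and a list of transitions whose multiset lies in $D_q$. A lower face deletes an entry. An upper face deletes an entry $e$, moves to $\mathrm{tgt}(e)$, and replaces the other entries by their residuals after $e$. Conditions (H1) to (H3) give the precubical identities. Thus a cell is determined by the transitions leaving its lower corner, and the order of these transitions is irrelevant.

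By Dickson's lemma, only finitely many multisets are minimal outside $D_q$. An automaton is given by listing them. Let $N\ge1$ bound all multiplicities in these multisets. Then
$$U\in D_q\iff\min(U,N)\in D_q, \tag{1}$$
where the minimum is taken in each coordinate. We call $N$ the *threshold* of $X$.

A *configuration* consists of a state $q$ and a transition of $E_q$ *carried* by each running event, such that the multiset of these transitions is in $D_q$. A *path* over a schedule is a sequence of configurations which follows the letters of the schedule:

- At $x^+$, the event $x$ receives a transition with label $\lambda(x)$, and nothing else changes.
- At $x^-$, if $x$ carries $e$, the state becomes $\mathrm{tgt}(e)$ and every other carried transition $f$ becomes $f/e$.

The path is *accepting* if it leads from $\bot$ to $\top$. We let $L(X)$ be the set of pomsets of schedules which have an accepting path.

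**Lemma 4.3.** If $P\sqsubseteq Q\in L(X)$, then every schedule of $P$ has an accepting path. In particular, $L(X)$ is a language.

*Proof.* By Lemma 2.2, it suffices to follow each exchange without changing the configurations before and after it. For two starts, use that $D_q$ is closed under sub-multisets. For two terminations, use (H2) and (H3). For $y^+x^-\to x^-y^+$, suppose that $x$ carries $e$ and $y$ receives $f$. Terminate $x$ first and then start $y$ with $f/e$. ∎

**Example 4.4.**

- Take one state with loops $r$ and $w$, let $D_q$ consist of $w$ and all multiples of $r$, and put $r/r=r$. This HDA accepts the pomsets in which every writer $w$ is comparable to all other events.
- Take a Petri net with read arcs and finitely many reachable markings. The states are these markings, and the transitions are the pairs $(M,t)$ with $t$ enabled at $M$. A multiset is allowed at $M$ if $M$ covers the sum of its presets plus the tokens read by any one of its members. Residuals only update the marking. A transition which reads but does not consume gives cells of every dimension.
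- Take two states with transitions $e_0:0\to1$ and $e_1:1\to0$, both labelled $a$. Allow all multisets and put $e_i/e_i=e_{1-i}$. With $\bot=\top=\{0\}$, this HDA accepts the pomsets over $\{a\}$ of even size.

### 4.2. Maximal executions

A running event does not influence the state until it terminates. This lets us start it earlier, provided that enough other events behave in the same way.

**Proposition 4.5.** Every maximal member of $L(X)$ has past-width at most $N|E|^2$.

*Proof.* Let $P\in L(X)$ have an antichain of more than $N|E|^2$ events with pairwise different pasts, and fix an accepting path for $P$. Just after the last of these events has started, at a moment $t$, all of them are running. More than $N|E|$ of them carry the same transition at $t$.

Among those, let $x$ be the last to start and $y$ the last but one. Let $t'$ be the moment just after the start of $y$. Apart from $x$, at least $N|E|$ of the selected events run from $t'$ to $t$. Hence $N$ of them, forming a set $Z$, carry the same transition at $t'$. Residuals are functions, so the members of $Z$ carry a common transition at every moment from $t'$ to $t$.

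Now move the start of $x$ to $t'$, and give $x$ the transition which $Z$ carries there. This transition has the right label, since $x$ and $Z$ agree at $t$. As $x$ does not terminate before $t$, the states and the transitions of all other events are unchanged.

Between $t'$ and $t$, each new multiset is obtained from the old one in two steps. First the old transition of $x$ is removed, if $x$ was running. Then a copy is added of a transition which still occurs at least $N$ times. By (1), the result is allowed. At $t$ we reach the old configuration, and the path continues as before.

In the pomset of the new path, the past of $x$ has shrunk to that of $y$, and all other pasts are the same. This pomset lies in $L(X)$ and strictly subsumes $P$. ∎

## 5. Monadic Second-Order Logic for Finite-State HDAs

We now translate finite-state HDAs into logic and back, and then draw the consequences.

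### 5.1. CMSO

We use MSO over the signature $\{<,(a)_{a\in\Sigma}\}$ with equality. *Counting MSO* (CMSO) has in addition the atomic formulas $|Y|\equiv i \pmod m$ for set variables $Y$. Counting is needed: the last language of Example 4.4 is not MSO-definable, as MSO cannot express the parity of an antichain.

On words, counting can be expressed in MSO. By the classical theorem [6, 9, 24], CMSO therefore defines exactly the regular word languages, effectively.

**Example 5.1.** In a framed pomset, first-order formulas can compare exits and test whether an exit is zero or the successor of another. A pomset with $\ell$ clients is slack iff, for some $j$, its profile begins with $j$ ones followed by a zero and some client has exit greater than $j$. Being tight and being slack are thus first-order properties. Consequently $\mathrm{Exit}(R)$ is effectively MSO-definable for every regular $R$.

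**Lemma 5.2.** If a set $L$ of pomsets is CMSO-definable, then $W_k(L)$ is effectively regular for every $k$.

*Proof.* The events, labels and order of $[\![w]\!]$ are first-order definable in $w$. Substitute these definitions into a sentence for $L$. ∎

### 5.2. From HDAs to CMSO

A formula has no order on events which terminate together. We therefore first show that their joint effect can be computed by counting.

For $U\in D_q$, terminating the members of $U$ one after the other leads to a state $qU$. It also turns each $e$ with $U+e\in D_q$ into a transition $\rho_U(e)$. By (H2) and (H3), the state $qU$ and the partial map $\rho_U$ do not depend on the order of terminations. We call $(qU,\rho_U)$ the *effect* of $U$ at $q$.

**Lemma 5.3.** There are computable $t,m\ge1$ such that membership of $U$ in $D_q$, and the effect of $U$, depend only on the numbers $\min(U(e),t)$ and $U(e)\bmod m$.

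*Proof.* Associate with $U\in D_q$ the triple $(\min(U,N),\,qU,\,\rho_U)$, and with $U\notin D_q$ a sink. The value for $U+e$ is determined by $e$ and the value for $U$. Indeed, (1) decides whether $U+e\in D_q$ and gives the domain of $\rho_{U+e}$, and
$$q(U+e)=\mathrm{tgt}(\rho_U(e)),\qquad \rho_{U+e}(f)=\rho_U(f)/\rho_U(e).$$
We obtain a deterministic finite automaton over $E_q$ whose state depends only on the multiset of letters read. Choose $t$ and $m$ so that the words $e^t$ and $e^{t+m}$ induce the same map on its states, for all $q$ and $e$. ∎

**Proposition 5.4.** For every finite-state HDA $X$, the language $L(X)$ is effectively CMSO-definable.

*Proof.* The empty pomset is accepted iff $\bot\cap\top\neq\emptyset$. For nonempty $P$, cut a schedule into maximal blocks $S_1T_1\cdots S_nT_n$ of starts and terminations. Call the moment between $S_j$ and $T_j$ *stage* $j$.

The sets $T_j$ are the classes of events with equal future, and they are ordered by reverse inclusion of futures. A stage can thus be represented by any $z\in T_j$, and the order of stages is first-order definable. An event $x$ is running at the stage of $z$ iff $z\not<x$ and the future of $x$ is contained in that of $z$.

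The formula uses set variables to guess two transitions $\alpha(x)$ and $\beta(x)$ for each event $x$. For each stage $j$, it also guesses states $q_j,q_j'$ and a partial map $\rho_j$ on $E$, recorded on the members of $T_j$. For $x\in S_i$ running at stage $j$, put
$$\gamma_j(x)=\rho_{j-1}(\cdots\rho_i(\alpha(x))\cdots).$$
Each relation $\gamma_j(x)=e$ is MSO-definable, since it describes the run of a finite automaton along an interval of stages. The formula asserts the following.

1. We have $q_1\in\bot$, $q'_n\in\top$, and $q_j'=q_{j+1}$ for $j<n$.
2. Each $\alpha(x)$ has label $\lambda(x)$.
3. At each stage $j$, the transitions $\gamma_j(x)$ of the running events are defined and form a multiset in $D_{q_j}$.
4. For $x\in T_j$, we have $\beta(x)=\gamma_j(x)$.
5. The multiset of the $\beta(x)$ with $x\in T_j$ has effect $(q_j',\rho_j)$ at $q_j$.

Condition 3 is expressible by (1), and condition 5 by Lemma 5.3.

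An accepting path over the schedule provides such data. Conversely, such data describe an accepting path in which $x$ is started with $\alpha(x)$. The configurations inside $S_j$ are allowed by closure under sub-multisets, and those inside $T_j$ by (H1). By Lemma 4.3, the formula holds iff $P\in L(X)$. ∎

### 5.3. From CMSO to HDAs

Fix a language $L$ and a number $k$ such that $W=W_k(L)$ is regular. Our aim is a finite-state HDA which accepts $L_{[k]}{\downarrow}$.

The states of the minimal automaton of $W$ are the quotients $u^{-1}W$. We write $s\cdot\gamma=\gamma^{-1}s$ for its transitions. The states are ordered by inclusion, and every letter acts monotonically. For event letters $c,c'$, Lemma 3.3 gives
$$s\cdot cc'=s\cdot c'c, \tag{2}$$
$$s\cdot o_jc\subseteq s\cdot c\,o_j\quad\text{if the slot of $c$ is not $j$.} \tag{3}$$

The difficulty is that reading an opening changes the state of this automaton, whereas starting an event does not change the state of a configuration. We let each running event carry the openings which it relies on, together with the states they lead to. These take effect when the event terminates.

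A *plan* at a state $s_0$ is a sequence $\pi=(j_1,s_1)\cdots(j_m,s_m)$, possibly empty, of pairwise different slots $j_l$ and states $s_l$ such that
$$s_l\subseteq s_{l-1}\cdot o_{j_l}\qquad(1\le l\le m).$$
Its *tip* is $s_m$. For an event letter $c$, the sequence $\pi\cdot c$ is obtained by replacing each $s_l$ with $s_l\cdot c$.

The HDA $X_k(L)$ is defined as follows.

- Its states are the quotients of $W$. The start state is $W$, and the accept states are those containing the empty word.
- Its transitions are the triples $e=(s,\pi,c)$ with $\pi$ a plan at $s$ and $c=(i,a)$ an event letter. The source of $e$ is $s$, its label is $a$, and its target is the tip of $\pi$ multiplied by $c$.
- Two transitions at $s$ are *compatible* if they can be written as $(s,\pi,c)$ and $(s,\pi\rho,c')$, where the slot of $c$ does not occur in $\rho$. The set $D_s$ consists of the multisets of pairwise compatible transitions.
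- For $e=(s,\pi,c)$ and $f=(s,\pi\rho,c')$ compatible, the residuals are
$$f/e=(\mathrm{tgt}(e),\ \rho\cdot c,\ c'),\qquad e/f=(\mathrm{tgt}(f),\ \varepsilon,\ c).$$

**Lemma 5.5.** $X_k(L)$ is a finite-state HDA.

*Proof.* Let $U\in D_{s_0}$. The plans of its members are prefixes of the longest one, $\Pi=(j_1,s_1)\cdots(j_m,s_m)$. A member is then described by its letter $c$ and its *depth* $d$, the length of its plan. Pairwise compatibility amounts to saying that, for each member, the slot of $c$ is not among $j_{d+1},\dots,j_m$.

Terminating this member leads to the state $s_d\cdot c$. It changes every other depth $d'$ to $\max(d'-d,0)$ and replaces $\Pi$ by
$$(j_{d+1},s_{d+1}\cdot c)\cdots(j_m,s_m\cdot c). \tag{4}$$
This is a plan at $s_d\cdot c$, because for $l>d$ monotonicity and (3) give
$$s_l\cdot c\ \subseteq\ s_{l-1}\cdot o_{j_l}c\ \subseteq\ (s_{l-1}\cdot c)\cdot o_{j_l}.$$
So residuals are transitions. The slots which lie beyond the depth of a remaining member did so before, which proves (H1).

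Now terminate two members, with depths $d,d'$ and letters $c,c'$. In either order, this deletes the first $\max(d,d')$ entries of $\Pi$ and reduces the other depths by that number, stopping at $0$. It multiplies $s_{\max(d,d')}$ and all later states by $cc'$ or by $c'c$. By (2) the two results agree, which proves (H2) and (H3). ∎

The *tip* of a configuration is the tip of its longest plan, or its state if no event is running. By (4), terminating an event with letter $c$ multiplies the tip by $c$.

**Lemma 5.6.** $L(X_k(L))\subseteq L_{[k]}{\downarrow}$.

*Proof.* Take an accepting path with pomset $P$. Along it we write a script $u$, maintaining the invariant that the tip is contained in $u^{-1}W$. This holds initially.

Suppose that an event starts and the longest plan grows from $\Pi$ to $\Pi\rho$, where $\rho$ may be empty. We append the openings of the slots of $\rho$ to $u$, in order. The invariant is preserved by the definition of plans and by monotonicity. When an event with letter $c$ terminates, we append $c$. Both sides of the invariant are then multiplied by $c$.

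At the end, the tip is an accept state, so $u\in W$. By Lemma 3.2, $[\![u]\!]\in L_{[k]}$.

Identify each event $x$ of $P$ with the letter written at its termination. An opening written while $x$ is already running lies beyond the plan of $x$, in the plan of an event compatible with $x$. Its slot is therefore not that of $x$. Hence the origin of $x$ is $0$ or was written no later than the start of $x$.

Consequently, if $y<x$ in $[\![u]\!]$, then $y$ terminates before $x$ starts. This means $P\sqsubseteq[\![u]\!]$. ∎

**Lemma 5.7.** $L_{[k]}{\downarrow}\subseteq L(X_k(L))$.

*Proof.* By Lemmas 3.2 and 4.3, it suffices to accept $[\![w]\!]$ for every tidy $w\in W$. We start each event at its origin, with its own letter, and terminate it at its own position. After each prefix $u$ of $w$ we maintain two properties:

1. The tip equals $u^{-1}W$.
2. For the $d$-th entry $(j_d,s_d)$ of the longest plan $\Pi$, some running event has depth $d$ and slot $j_d$.

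Suppose that the next letter is $o_j$. By the definition of origins, no running event has slot $j$. By property 2, the slot $j$ does not occur in $\Pi$, so $\Pi\,(j,(uo_j)^{-1}W)$ is a plan. Start all events with this origin using this plan. They are compatible with one another and with the running events. There is at least one of them since $w$ is tidy, so both properties are preserved.

Suppose that the next letter is an event letter $c$. Terminate the corresponding event, say of depth $d$. The tip is multiplied by $c$. The surviving entries of $\Pi$ had index greater than $d$, so the events witnessing property 2 for them are still running.

At the end no event is running and the state is $w^{-1}W$, which is an accept state. ∎

If the minimal automaton of $W$ has $n$ states, then $X_k(L)$ has $n$ states and at most $k|\Sigma|\,n(kn+1)^k$ transitions.

### 5.4. A Büchi-Elgot-Trakhtenbrot theorem

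We can now state the main result.

**Theorem 5.8.** For a set $L$ of interval pomsets, the following are equivalent.

1. $L$ is the language of a finite-state HDA.
2. $L$ is CMSO-definable, closed under subsumption, and of bounded past-width.
3. For some $k$, we have $L=L_{[k]}{\downarrow}$ and $W_k(L)$ is regular.

A sentence and a bound on the past-width can be computed from an automaton, and conversely.

*Proof.* Item 1 implies item 2 by Lemma 4.3 and Propositions 4.5 and 5.4. Item 2 implies item 3 by Lemma 5.2. Under item 3 the set $L$ is a language, and $L=L(X_k(L))$ by Lemmas 5.5 to 5.7. All the constructions are effective. ∎

By Lemma 2.4 and Example 5.1, $\mathrm{Exit}(R)$ is the language of a finite-state HDA for every regular $R$. Example 2.5 then shows that the condition on past-width does not follow from the other two, and that the class is not closed under reversal of time.

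**Remark 5.9.** If $L$ has width at most $k$, no accepting path has more than $k$ running events. We may then discard all larger multisets, which leaves a finite HDA. For pomsets without interfaces and event order, this gives the translation from logic to finite HDAs of [1] without using rational expressions.

The construction also yields a normal form.

**Corollary 5.10.** Every finite-state HDA has the same language as one in which a multiset is allowed iff all its sub-multisets of size two are.

*Proof.* The automaton $X_k(L)$ has this property. ∎

**Corollary 5.11.** The following problems are decidable, for finite-state HDAs $X,Y$ and a CMSO sentence $\varphi$.

1. Given that $L(\varphi)$ is closed under subsumption, is $L(X)\subseteq L(\varphi)$?
2. Is $L(X)\subseteq L(Y)$?
3. For arbitrary $\varphi$, do all maximal members of $L(X)$ satisfy $\varphi$?

*Proof.* Let $k=\max(1,N|E|^2)$, computed from $X$. For any language $K$, Proposition 4.5 and Lemma 3.2 give
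$$L(X)\subseteq K\iff W_k(L(X))\subseteq W_k(K).$$
In the first two problems, both sets on the right are effectively regular, by Proposition 5.4 and Lemma 5.2.

For the third, Lemma 2.2 shows that $P\in L(X)$ fails to be maximal iff deleting a single pair from its order gives an interval pomset in $L(X)$. So the set $M$ of maximal members is effectively CMSO-definable. All of them have scripts in $\Gamma_k^*$, and it remains to test whether $W_k(M)\subseteq W_k(L(\varphi))$. ∎

## 6. Cells Determined by Both Corners

Definition 4.1 favours the lower corner of a cell. Favouring the upper corner gives the mirror image of the theory. In this section we show that decidability is lost when the two are combined.

Let $P^{\mathrm{op}}$ be $P$ with its order reversed, and extend this notation to languages.

**Definition 6.1.** A *two-sided HDA* is given by finite-state HDAs $X,Y$ over an alphabet $\Sigma'$ and a relabelling $h:\Sigma'\to\Sigma$. Its language is $h\big(L(X)\cap L(Y)^{\mathrm{op}}\big)$.

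This is the language of an HDA. In $Y$, exchange the lower with the upper faces and the start with the accept states. Then form the product with $X$, whose cells are the pairs of cells with the same list of labels, and relabel by $h$. By Lemma 4.3, the two factors can follow the same schedule.

The resulting HDA has finitely many cells in each dimension. Each cell is determined by the transitions leaving its lower corner together with those entering its upper corner. Its language is closed under subsumption and, by Proposition 5.4, effectively CMSO-definable.

**Theorem 6.2.** Language inclusion is undecidable for two-sided HDAs. In particular, it is undecidable for subsumption-closed CMSO-definable languages.

*Proof.* In a framed pomset $P$, let the *entry* of a client be the number of $b$-events below it. Call $P$ *entry-tight* or *entry-slack* if $P^{\mathrm{op}}$ is tight or slack, respectively. The *entry word* of an entry-tight pomset lists the labels of its clients by increasing entry.

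Let $\mathrm{Entry}(R)$ consist of the entry-slack pomsets and of the entry-tight ones whose entry word is in $R$. This is $\mathrm{Exit}(\tilde R)^{\mathrm{op}}$, where $\tilde R$ is the reversal of $R$. By Theorem 5.8, for regular $R$ and $R'$ we can thus construct a two-sided HDA for any relabelling of $\mathrm{Entry}(R)\cap\mathrm{Exit}(R')$.

Take an instance $(u_i,v_i)_{i\in I}$ of Post's correspondence problem, with nonempty words over an alphabet $\Delta$. We assume that $I$, $\Delta$ and $\{b\}$ are disjoint. By doubling every letter, we may also assume that all $u_i$ and $v_i$ have length at least two. Put
$$R_u=\{i\,u_i\mid i\in I\}^+,\qquad R_v=\{i\,v_i\mid i\in I\}^+.$$
The instance has a solution iff some $p\in R_u$ and $r\in R_v$ have the same projection to $I$ and the same projection to $\Delta$.

Clients will be labelled in $I\cup\Delta$. Two of them are *of the same kind* if both labels are in $I$ or both are in $\Delta$. Let
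$$L_1=\mathrm{Entry}(R_u)\cap\mathrm{Exit}(R_v).$$

For the second language, allow client labels to bear a mark $1$ or $2$, and let $h$ erase the marks. Let $R_{12}$ be the set of words with exactly two marked letters, which are of the same kind and bear the marks $1$ and $2$ in this order. Define $R_{21}$ in the same way with the opposite order, and let
$$L_2=h\big(\mathrm{Entry}(R_{12})\cap\mathrm{Exit}(R_{21})\big).$$

Consider $P\in L_1$. Marks do not affect tightness or slackness, and there are three cases.

- If $P$ is slack on both sides, then $P\in L_2$, using no marks.
- Suppose that $P$ is slack on one side and tight on the other. Its word on the tight side has at least two letters from $\Delta$. Marking two of them in the order required on that side shows that $P\in L_2$.
- If $P$ is tight on both sides, then $P\in L_2$ iff two clients of the same kind occur in opposite orders in the entry word and the exit word.

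Hence any $P\in L_1\setminus L_2$ is tight on both sides, and its two words have the same projections to $I$ and to $\Delta$. They give a solution of the instance.

Conversely, let $p$ and $r$ come from a solution, and let $\ell$ be their common length. For each kind, match the $n$-th letter of that kind in $p$ with the $n$-th letter of that kind in $r$. Take a chain of $2\ell$ events labelled $b$. For each matched pair of positions $s$ in $p$ and $t$ in $r$, add a client with the corresponding label, entry $s-1$ and exit $\ell-t$. Let the clients be pairwise concurrent.

This is an interval pomset, in which every client overlaps the two middle $b$-events. Its entry word is $p$ and its exit word is $r$, and no two clients of the same kind are inverted. It therefore belongs to $L_1\setminus L_2$.

Thus $L_1\subseteq L_2$ iff the instance has no solution. ∎

## 7. Conclusion

We have characterised the languages of finite-state HDAs of arbitrary dimension. They are the CMSO-definable, subsumption-closed languages of bounded past-width. The proof rests on two facts. Maximal executions start their concurrent events in boundedly many groups, and closure under subsumption is the inequality needed to turn a word automaton into an HDA. Inclusion is decidable for these automata, and it is undecidable once both extreme corners are needed to determine a cell.

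The theorem does not cover every form of unbounded concurrency, and no theorem based on CMSO can. For example, the sequential executions of arbitrarily many parallel copies of $ab$ form the Dyck language, which is not regular. We have also not treated pomsets with an event order.

Three questions remain open. The first is the complexity of inclusion for finite-state HDAs. The second is whether they admit a Kleene theorem; its operations would have to generate languages such as $\mathrm{Exit}(a^*)$. The third is whether one can decide inclusion of the language of an unbounded Petri net in that of a finite-state HDA.
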